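\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{assA}{Assumption A1}
\newtheorem*{assB}{Assumption B1}
\newtheorem*{assC}{Assumption B2}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Predicting Choice from Information Costs\\ without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An analyst knows an agent's cost of information and observes her state-dependent choices from one menu. Lipnowski and Ravid (2022) show that, for smooth costs, a weak*-dense set of observations determines the agent's choices from all submenus. We find out when smoothness can be dropped. With finitely many states and any strictly monotone cost, almost every observation determines choices from all submenus up to a sharp size bound. With a purely atomic prior, the assumptions of their single-menu theorem already make unique predictions generic in the uniform norm. With any other prior and at least three actions, they do not: unique predictions can be weak* nowhere dense. For such priors, either a continuity condition or differentiability restores uniform density.
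\end{abstract}

\section{Introduction}

In the theory of rational inattention that begins with \citet{sims}, behavior results from two primitives, a utility function and a cost of information. Much later work concerns the cost: how to recover it from data \citep{cd,denti}, and which functional forms are reasonable \citep{cdl,pst}. \citet{lr}, henceforth LR, ask what an analyst could predict if she knew the cost and nothing about utility. The analyst's data is a \emph{stochastic choice rule} (SCR), which lists the probability of each action in each state.

LR answer in two parts. Their Theorem 1 says that, within one menu, every feasible SCR can be uniformly approximated by SCRs that are the unique optimum for some utility. It rests on their Assumption A1: the cost is strictly monotone, there are at least as many states as actions, and the feasible SCRs have nonempty interior. Their Theorem 2 says that the SCRs yielding \emph{unique subset predictions}, those that determine behavior in every submenu, are weak* dense. It adds their Assumption A2: the cost is finite, is iteratively differentiable, and has infinite slope at the boundary.

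The second theorem assumes much more than the first, and its notion of approximation is weaker. Assumption A2 excludes kinks and capacity constraints. Density is compatible with probability zero, and weak* density says little when the prior is atomless, since even the deterministic SCRs are then weak* dense. One would like to know whether A1 alone makes unique subset predictions typical. We settle this question. With at least three actions, the answer is yes if and only if the prior is purely atomic.

We proceed in four steps. Theorem~\ref{t:dense} strengthens both of LR's theorems for every prior. In particular, it turns their weak* density into uniform density and removes the infinite-slope condition. Theorem~\ref{t:ae} treats finitely many states and assumes no smoothness. It shows that, for every cost, almost every uniquely rationalizable SCR yields unique subset predictions. Theorem~\ref{t:generic} treats arbitrary state spaces, again without smoothness. It shows that a generic SCR identifies utility and yields unique subset predictions, provided that the cost is not sensitive to very rare events. The proviso is vacuous when the prior is purely atomic. Theorem~\ref{t:counter} shows that under every other prior some cost satisfies A1 and yet makes unique subset predictions weak* nowhere dense.

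The difficulty in the positive results is that two kinds of genericity have to be combined. Utilities that produce a tie in some submenu are rare, and with finitely many states so are SCRs that fail to identify utility. But the map from SCRs to the utilities they identify may send a large set into a small one. We show that a tie in a submenu, if it occurred too often, would force a tie in the grand menu, which strict monotonicity forbids.

LR is the closest earlier work, and we know of no later improvement of its cross-menu theorem. The link between subgradients of the cost and rationalizing utilities appears in \citet{cdl} and LR. For mutual information, \citet{mm} give a condition for a unique optimum, and \citet{kz} study identification with unobserved heterogeneity. \citet{dm} show how kinks in posterior-separable costs affect preferences over menus.

Our tools come from convex analysis. We minimize a difference of convex functions, in the spirit of \citet{toland}, using the variational principles of \citet{bp}, \citet{dgz}, and \citet{stegall}. That the Radon--Nikod\'ym property yields generic differentiability on a dual space is due to \citet{collier}; we also need to control where the derivative lies. The proof of Lemma~\ref{l:ma} combines the superadditivity of Monge--Amp\`ere measures \citep{rt} with a slicing device like that of \citet{zajicek}. Our counterexample exploits the familiar nondifferentiability of the $L^\infty$ norm.

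\section{Model}\label{s:model}

We work in LR's model. The set of actions $A$ is finite, with $|A|\ge2$. The state $\omega$ lies in a compact metric space $\Omega$ and has a full-support prior $\mu_0$, with expectation operator $\E$. Let $D=\{\omega:\mu_0(\{\omega\})=0\}$. The prior is \textbf{purely atomic} if $\mu_0(D)=0$, as it is whenever $\Omega$ is countable.

A \textbf{utility} is an element of $\U=L^1(\mu_0)^A$, normed by $\sum_a\E|u_a|$. The dual space is $L^\infty(\mu_0)^A$, with the uniform norm $\|v\|_\infty=\max_a\|v_a\|_\infty$ and the pairing $\ip uv=\sum_a\E[u_av_a]$.

\paragraph*{\emph{Information Costs.}}
An \textbf{information policy} is a distribution of posterior beliefs with mean $\mu_0$. The set $\PP$ of policies is compact under weak convergence. A policy is \textbf{simple} if its support is finite. Write $p\succeq q$ if $p$ is a mean-preserving spread of $q$. A \textbf{cost} is a convex, lower semicontinuous function $C:\PP\to[0,\infty]$ that is finite somewhere and is nondecreasing in $\succeq$. It is \textbf{strictly monotone} if $C(p)>C(q)$ whenever $p\succeq q$, $p\ne q$, and $C(q)<\infty$. It is \textbf{posterior separable} if $C(p)=\int c\,\dd p$ for some convex, lower semicontinuous $c$.

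\paragraph*{\emph{Stochastic Choice Rules.}}
An \textbf{SCR} is an $s\in L^\infty(\mu_0)^A$ with $s_a\ge0$ and $\sum_as_a=\one$. Let $S$ be the set of SCRs, let $\bar s$ be the SCR with every $\bar s_a=\one/|A|$, and let $\supp s=\{a:s_a\neq0\}$. An SCR is \textbf{uniformly positive} if each $s_a$ is bounded away from zero. It is \textbf{linearly independent} if the functions $(s_a)_{a\in A}$ are.

An SCR $s$ reveals the policy $p^s$ that puts probability $\E s_a$ on the posterior with density $s_a/\E s_a$, for each $a\in\supp s$. By LR's Lemma 1, the least cost of generating $s$ is $\kappa(s)=C(p^s)$. Set $\kappa=\infty$ outside $S$, and call the elements of $S^\kappa=\{\kappa<\infty\}$ \textbf{feasible}. All state-independent SCRs are feasible.

\paragraph*{\emph{Menus and Predictions.}}
Let $\mathcal A$ be the set of nonempty subsets of $A$. For a menu $B\in\mathcal A$, let $S_B=\{s\in S:\supp s\subseteq B\}$ and
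\[
V_B(u)=\max_{t\in S_B}\,[\ip ut-\kappa(t)].
\]
Let $\Opt_B(u)$ be the set of maximizers, and write $V=V_A$. A utility $u$ \textbf{rationalizes} $s$ if $s\in\Opt_A(u)$. The SCR $s$ is \textbf{uniquely rationalizable} if $\Opt_A(u)=\{s\}$ for some $u$. We say $s$ \textbf{pins down} $B$ if
\[
\bigcup\{\Opt_B(u):u\text{ rationalizes }s\}
\]
has exactly one element. It \textbf{yields unique subset predictions} if it pins down every menu. Taking $B=A$ shows that such an SCR is uniquely rationalizable.

A utility $u$ is \textbf{decisive} if $\Opt_B(u)$ is a singleton for every $B$. Adding the same function to every $u_a$ changes none of these sets. Each utility is therefore equivalent to a \textbf{normalized} one, with $\sum_au_a=0$.

The following facts are from LR (Lemmas 2, 6, 7, and 9, and Proposition 1).

\begin{lemma}\label{l:lr}
\begin{enumerate}[(i)]
\item The function $\kappa$ is convex and weak* lower semicontinuous. Each $V_B$ is finite, convex, and continuous, and $\partial V_B(u)=\Opt_B(u)\neq\varnothing$.
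\item Suppose $C$ is strictly monotone and $s,t\in\Opt_A(u)$. Then $t_a$ is a multiple of $s_a$ for each $a\in\supp s$. Hence $\Opt_A(u)=\{s\}$ if $s$ is linearly independent.
\item Rationalizable SCRs are uniformly dense in $S^\kappa$.
\end{enumerate}
\end{lemma}

\paragraph*{\emph{The Learning Dimension.}}
LR maintain the following assumption in both of their theorems.

\begin{assA}
(i) $C$ is strictly monotone; (ii) $|\Omega|\ge|A|$; (iii) $S^\kappa$ has nonempty interior in $S$ in the uniform norm.
\end{assA}

We can often replace (ii) and (iii) by a single weaker condition. Let $\LL$ be the linear span of $\{s_a:s\in S^\kappa,\ a\in A\}$, and call $d=\dim\LL\le\infty$ the \textbf{learning dimension}.

\begin{lemma}\label{l:dim}
The affine hull of $S^\kappa$ is $\bar s+H$, where $H=\{v\in\LL^A:\sum_av_a=0\}$. If $|B|\le d$, the Gram determinant $\Gamma_B(s)=\det(\E[s_as_b])_{a,b\in B}$ is not identically zero on $S^\kappa$. If $|A|\le d$, the uniformly positive, linearly independent SCRs are uniformly dense in $S^\kappa$.
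\end{lemma}

Under A1(iii), $\LL=L^\infty(\mu_0)$, so $d=|\Omega|$ for finite $\Omega$ and $d=\infty$ otherwise. Thus A1 implies $d\ge|A|$.

\section{Uniform Density}\label{s:dense}

Our first result holds for every prior. Its second part uses the following condition.

\begin{assB}
Any two normalized utilities that rationalize the same uniformly positive SCR are equal.
\end{assB}

By LR's Proposition 3, B1 holds if $C$ is finite on simple policies and iteratively differentiable at those whose posteriors have strictly positive densities. These are the first two of the three parts of their Assumption A2.

\begin{theorem}\label{t:dense}
Suppose $C$ is strictly monotone and $d\ge|A|$.
\begin{enumerate}[(i)]
\item The uniformly positive SCRs that are rationalized by a decisive utility are uniformly dense in $S^\kappa$.
\item Under B1, the SCRs yielding unique subset predictions are uniformly dense in $S^\kappa$.
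\end{enumerate}
\end{theorem}

Part (i) contains LR's Theorem 1. It needs no interior, and its utilities have a unique optimum in every menu. Part (ii) contains their Theorem 2, with uniform density and without an infinite slope.

For intuition, fix a linearly independent, feasible $s$ and consider a lottery. With probability $1-\epsilon$ the agent must play $s$, and otherwise she faces a uniformly drawn menu. The value of the random menu and the average behavior in it are
\[
W(u)=\frac1{|\mathcal A|}\sum_{B\in\mathcal A}V_B(u),\qquad
Y(u)=\frac1{|\mathcal A|}\sum_{B\in\mathcal A}\Opt_B(u).
\]
Every utility weakly prefers the grand menu to the lottery. Suppose $u$ makes this advantage as small as possible. Then any optimal behavior in the lottery must also be optimal in the grand menu. A tie in a submenu would thus produce a tie in the grand menu near $s$, contradicting Lemma~\ref{l:lr}(ii). Such a $u$ need not exist, so the formal version allows a perturbation.

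\begin{lemma}\label{l:touch}
Let $\epsilon>0$, let $x\in L^\infty(\mu_0)^A$, and let $\theta:\U\to\mathbb R$ be G\^ateaux differentiable. If $u$ minimizes $V-\epsilon W-\ip\cdot x+\theta$ over $\U$, then
\[
x-\theta'(u)+\epsilon Y(u)\subseteq\Opt_A(u).
\]
If, in addition, $C$ is strictly monotone and the left side contains a linearly independent SCR, then $u$ is decisive.
\end{lemma}

\section{Predictions without Smoothness}\label{s:nonsmooth}

We now drop B1 and strengthen density to typicality.

\subsection{Finitely Many States}

Suppose $d<\infty$, as is the case when $\Omega$ is finite. ``Almost every'' refers to Lebesgue measure on the affine hull of $S^\kappa$.

\begin{theorem}\label{t:ae}
Suppose $d<\infty$.
\begin{enumerate}[(i)]
\item For every cost, almost every $s\in S^\kappa$ has the following property: $s$ yields unique subset predictions if and only if it is uniquely rationalizable.
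\item If $C$ is strictly monotone, almost every $s\in S^\kappa$ pins down every menu $B$ with $|B|\le d$. In particular, if $|A|\le d$, almost every $s\in S^\kappa$ yields unique subset predictions.
\end{enumerate}
\end{theorem}

By (i), the single-menu and cross-menu questions have the same answer, up to a null set. Part (ii) allows kinks, infinite costs, and more actions than states.

Almost every SCR is a point of differentiability of $\kappa$, and so identifies all that is relevant about utility. What needs proof is that this utility is rarely a kink of $V_B$. The next lemma says that, outside a null set of SCRs, $V_B$ can have a kink there only if it shares a kink direction with $V$.

\begin{lemma}\label{l:ma}
Let $F$ and $G$ be finite convex functions on a Euclidean space. Let $T$ be the set of points $u$ at which $\partial G(u)$ is not a singleton and
\[
\big(\partial F(u)-\partial F(u)\big)\cap\big(\partial G(u)-\partial G(u)\big)=\{0\}.
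\]
Then $\partial F(T)=\bigcup_{u\in T}\partial F(u)$ has Lebesgue measure zero.
\end{lemma}

The bound on $|B|$ in Theorem~\ref{t:ae}(ii) is sharp.

\begin{proposition}\label{p:sharp}
If $C$ is posterior separable and $|B|>d$, a nonempty, relatively open subset of $S^\kappa$ consists of SCRs that do not pin down $B$.
\end{proposition}

\subsection{Arbitrary State Spaces}

Let $S^\circ$ be the interior of $S^\kappa$, in the uniform norm, relative to the affine space $\{s:\sum_as_a=\one\}$. Under A1(iii), $S^\circ$ is nonempty, as one sees by mixing with $\bar s$. By convexity it is then dense in $S^\kappa$. We replace smoothness with a continuity condition.

\begin{assC}
Every $s\in S^\circ$ has a uniform neighborhood $N$ with the following property. For each $\eta>0$ there is a $\delta>0$ such that $|\kappa(t)-\kappa(t')|\le\eta$ whenever $t,t'\in N$ agree outside an event $E\subseteq D$ with $\mu_0(E)\le\delta$.
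\end{assC}

If the prior is purely atomic, every cost satisfies B2. Under any prior, B2 holds for mutual information and for every finite, continuous $C$.\footnote{For mutual information, use \eqref{e:mi} below and the uniform continuity of $x\log x$ on $[0,1]$. For continuous $C$, the map $s\mapsto p^s$ is weak* continuous (LR, Lemma 5), so $\kappa$ is uniformly continuous on the weak*-compact set $S$.} It also holds for finite sums and maxima of such costs, which need not be differentiable.

Call $s\in S^\circ$ \textbf{stable} if it is rationalized by a normalized, decisive utility $u$ such that $u^n\to u$ in $\U$ whenever normalized utilities $u^n$ rationalize SCRs $s^n$ that converge uniformly to $s$. Taking $s^n=s$ shows that a stable SCR identifies utility, and hence yields unique subset predictions.

\begin{theorem}\label{t:generic}
Under A1 and B2, the stable SCRs form a dense $G_\delta$ subset of $S^\circ$ in the uniform norm. In particular, A1 alone gives this conclusion when the prior is purely atomic.
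\end{theorem}

The proof returns to the lottery of Section~\ref{s:dense}. Assumption B2 confines the relevant utilities to a set with the Radon--Nikod\'ym property, on which a \emph{linear} perturbation suffices to attain the minimum. Linearity matters because every utility that rationalizes the resulting SCR is then a minimizer too. Uniqueness of the minimizer therefore identifies utility.

\section{An Impossibility Result}\label{s:counter}

When the prior has an atomless part, some condition such as B1 or B2 is needed, even for LR's weak* conclusion.

\begin{theorem}\label{t:counter}
Suppose $|A|\ge3$ and the prior is not purely atomic. Then there is a cost that satisfies A1 and is finite on simple policies, and a weak*-open, weak*-dense subset of $S$, such that no SCR in this subset pins down any two-action menu.
\end{theorem}

The cost has indirect form
\begin{equation}\label{e:counter}
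\kappa(s)=I(s)+\Big(\sum_{a}m_a(s)-2\Big)^+,\qquad m_a(s)=\operatorname*{ess\,sup}_{\omega\in D}s_a(\omega),
\end{equation}
where $I$ is mutual information.\footnote{When $D=\Omega$, $\log\sum_am_a(s)$ is the maximal leakage of \citet{iwk}.} The second term vanishes on two-action menus. When it is active in the grand menu, the agent must be compensated for the peak of each $s_a$, but the data do not reveal how this compensation is spread over the states where the peak is reached. Different ways of spreading it lead to different choices from two-action menus.

The example can be embedded in any infinite state space, at the price of losing the interior. So A1(iii), which Theorems~\ref{t:dense} and~\ref{t:ae} do not use, cannot be dropped from Theorem~\ref{t:generic}.

\begin{proposition}\label{p:interior}
Suppose $|A|\ge3$ and $\Omega$ is infinite. Then some strictly monotone cost with $d=\infty$ makes the SCRs yielding unique subset predictions weak* nowhere dense in $S^\kappa$.
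\end{proposition}

Theorems~\ref{t:ae}--\ref{t:counter} and Proposition~\ref{p:interior} together give two exact answers.

\begin{corollary}
Suppose $3\le|A|\le|\Omega|$. The SCRs yielding unique subset predictions are uniformly dense in $S^\kappa$
\begin{enumerate}[(i)]
\item for every cost satisfying A1, if and only if the prior is purely atomic;
\item for every strictly monotone cost with $d\ge|A|$, if and only if $\Omega$ is finite.
\end{enumerate}
Both statements remain true with weak* density in place of uniform density.
\end{corollary}

\section{Discussion}

\paragraph*{\emph{The Infinite-Slope Condition.}}
The third part of LR's A2 requires $C$ to have slope $-\infty$ toward $\delta_{\mu_0}$ at every simple policy with a posterior whose density is not strictly positive. Read literally, this conflicts with finiteness on simple policies. If $p$ is such a policy, so is $\frac12p+\frac12\delta_{\mu_0}$, which is the midpoint of a segment on which $C$ is finite and convex. LR's proof uses the condition only to conclude that an optimal SCR takes each action in its support with positive probability in almost every state. We have read their theorem with that property as its hypothesis. None of our positive results needs it. The cost \eqref{e:counter} has it, by Step 1 of the proof of Theorem~\ref{t:counter}, so the failure there comes from nondifferentiability.

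\paragraph*{\emph{Several Candidate Costs.}}
LR leave open how to extend their Theorem 2 to a set of costs. Dense $G_\delta$ sets and sets of full measure are closed under countable intersection. So, given countably many costs that satisfy A1 and B2 and have a common domain, a generic SCR yields unique subset predictions under each of them. With finitely many states, almost every SCR does.

\paragraph*{\emph{What Remains Open.}}
For a given cost and $d=\infty$, B1 and B2 are sufficient conditions, and we do not have a characterization. We do not know whether density can be strengthened to genericity in Theorem~\ref{t:dense}(ii). Nor do we know whether, under A1, it is enough that a generic SCR be rationalizable.

\begin{thebibliography}{99}\small
\bibitem[Borwein and Preiss(1987)]{bp} Borwein, J.~M., and D.~Preiss. 1987. ``A Smooth Variational Principle with Applications to Subdifferentiability and to Differentiability of Convex Functions.'' \emph{Trans. Amer. Math. Soc.} 303:517--527.
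\bibitem[Bourgin(1983)]{bourgin} Bourgin, R.~D. 1983. \emph{Geometric Aspects of Convex Sets with the Radon--Nikod\'ym Property}. Springer.
\bibitem[Caplin and Dean(2015)]{cd} Caplin, A., and M.~Dean. 2015. ``Revealed Preference, Rational Inattention, and Costly Information Acquisition.'' \emph{American Economic Review} 105:2183--2203.
\bibitem[Caplin et~al.(2022)]{cdl} Caplin, A., M.~Dean, and J.~Leahy. 2022. ``Rationally Inattentive Behavior: Characterizing and Generalizing Shannon Entropy.'' \emph{Journal of Political Economy} 130:1676--1715.
\bibitem[Collier(1976)]{collier} Collier, J.~B. 1976. ``The Dual of a Space with the Radon--Nikod\'ym Property.'' \emph{Pacific J. Math.} 64:103--106.
\bibitem[de~Oliveira and Mensch(2025)]{dm} de~Oliveira, H., and J.~Mensch. 2025. ``Posterior-Separable Costs and Menu Preferences.'' arXiv:2511.09424.
\bibitem[Denti(2022)]{denti} Denti, T. 2022. ``Posterior Separable Cost of Information.'' \emph{American Economic Review} 112:3215--3259.
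\bibitem[Deville et~al.(1993)]{dgz} Deville, R., G.~Godefroy, and V.~Zizler. 1993. ``A Smooth Variational Principle with Applications to Hamilton--Jacobi Equations in Infinite Dimensions.'' \emph{J. Funct. Anal.} 111:197--212.
\bibitem[Figalli(2017)]{figalli} Figalli, A. 2017. \emph{The Monge--Amp\`ere Equation and Its Applications}. European Mathematical Society.
\bibitem[Issa et~al.(2020)]{iwk} Issa, I., A.~B. Wagner, and S.~Kamath. 2020. ``An Operational Approach to Information Leakage.'' \emph{IEEE Trans. Inform. Theory} 66:1625--1657.
\bibitem[Kristensen and Zhu(2026)]{kz} Kristensen, D., and R.~Zhu. 2026. ``Identification of Rational Inattention--Additive Random Utility Models.'' arXiv:2611.14752.
\bibitem[Lipnowski and Ravid(2022)]{lr} Lipnowski, E., and D.~Ravid. 2022. ``Predicting Choice from Information Costs.'' arXiv:2205.10434.
\bibitem[Mat\v{e}jka and McKay(2015)]{mm} Mat\v{e}jka, F., and A.~McKay. 2015. ``Rational Inattention to Discrete Choices: A New Foundation for the Multinomial Logit Model.'' \emph{American Economic Review} 105:272--298.
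\bibitem[Phelps(1993)]{phelps} Phelps, R.~R. 1993. \emph{Convex Functions, Monotone Operators and Differentiability}, 2nd ed. Springer.
\bibitem[Pomatto et~al.(2023)]{pst} Pomatto, L., P.~Strack, and O.~Tamuz. 2023. ``The Cost of Information: The Case of Constant Marginal Costs.'' \emph{American Economic Review} 113:1360--1393.
\bibitem[Rauch and Taylor(1977)]{rt} Rauch, J., and B.~A. Taylor. 1977. ``The Dirichlet Problem for the Multidimensional Monge--Amp\`ere Equation.'' \emph{Rocky Mountain J. Math.} 7:345--364.
\bibitem[Sims(2003)]{sims} Sims, C.~A. 2003. ``Implications of Rational Inattention.'' \emph{Journal of Monetary Economics} 50:665--690.
\bibitem[Stegall(1978)]{stegall} Stegall, C. 1978. ``Optimization of Functions on Certain Subsets of Banach Spaces.'' \emph{Math. Ann.} 236:171--176.
\bibitem[Toland(1978)]{toland} Toland, J.~F. 1978. ``Duality in Nonconvex Optimization.'' \emph{J. Math. Anal. Appl.} 66:399--415.
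\bibitem[Zaj\'{\i}\v{c}ek(1979)]{zajicek} Zaj\'{\i}\v{c}ek, L. 1979. ``On the Differentiation of Convex Functions in Finite and Infinite Dimensional Spaces.'' \emph{Czechoslovak Math. J.} 29:340--348.
\end{thebibliography}

\appendix
\section{Proof Appendix}

Throughout, $e_a$ denotes the $a$th unit vector of $\mathbb R^A$.

\subsection{Section~\ref{s:model} Proofs}

\begin{proof}[Proof of Lemma~\ref{l:dim}]
Clearly $S^\kappa\subseteq\bar s+H$. Conversely, let $f=s_c$ for some feasible $s$ and action $c$, and let $a\ne b$. The SCR $fe_a+(\one-f)e_b$ reveals a policy obtained by pooling posteriors of $p^s$, so it is feasible. So is $\one e_b$. Their difference is $f(e_a-e_b)$, and such vectors span $H$.

If $|B|\le d$, there are $|B|$ linearly independent elements of $\LL$ that sum to $\one$. Hence $\Gamma_B$ is nonzero at some point of $\bar s+H$. That point is an affine combination of finitely many feasible SCRs. As $\Gamma_B$ is a polynomial in the weights, it is also nonzero at some convex combination of them.

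Finally, let $|A|\le d$, and take $s,t\in S^\kappa$ with $\Gamma_A(t)\neq0$. Mixing $s$ slightly with $\bar s$, we may assume it is uniformly positive. The polynomial $\tau\mapsto\Gamma_A((1-\tau)s+\tau t)$ is nonzero at $\tau=1$, and hence at all small $\tau>0$.
\end{proof}

\subsection{Section~\ref{s:dense} Proofs}

\begin{proof}[Proof of Lemma~\ref{l:touch}]
Take $y\in Y(u)$. By Lemma~\ref{l:lr}(i), $y\in\partial W(u)$. For $h\in\U$ and $\tau\in(0,1)$, convexity of $V$ and minimality of $u$ give
\[
V(u+h)-V(u)\ge\frac{V(u+\tau h)-V(u)}\tau\ge\ip h{x+\epsilon y}-\frac{\theta(u+\tau h)-\theta(u)}\tau .
\]
Letting $\tau\to0$ shows that $x-\theta'(u)+\epsilon y\in\partial V(u)=\Opt_A(u)$. Under the additional hypotheses, $\Opt_A(u)$ is a singleton by Lemma~\ref{l:lr}(ii). Then $Y(u)$ is a singleton, and so is each of its summands.
\end{proof}

We next use the smooth variational principle of \citet{dgz} in the following form. Let $\Psi$ be continuous and bounded below on a separable Banach space, and let $\epsilon>0$. Then there is a G\^ateaux differentiable $\theta$ with $\sup\|\theta'\|\le\epsilon$ such that $\Psi+\theta$ attains its minimum.

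\begin{proof}[Proof of Theorem~\ref{t:dense}]
By Lemma~\ref{l:dim}, it suffices to approximate a uniformly positive, linearly independent $s\in S^\kappa$. Take $\epsilon\in(0,1)$ small enough that all SCRs within $2\epsilon$ of $s$ have both properties. Since $W\le V$ and $\ip us\le V(u)+\kappa(s)$,
\[
\Psi(u):=V(u)-\epsilon W(u)-(1-\epsilon)\ip us\ge-(1-\epsilon)\kappa(s).
\]
The space $\U$ is separable. Let $\theta$ be given by the variational principle, let $u$ minimize $\Psi+\theta$, and take $y\in Y(u)$. By Lemma~\ref{l:touch}, $u$ rationalizes $s'=(1-\epsilon)s-\theta'(u)+\epsilon y$. As $\|s'-s\|_\infty\le2\epsilon$, the SCR $s'$ is uniformly positive and linearly independent. So $u$ is decisive, again by Lemma~\ref{l:touch}. This proves (i).

Under B1, every utility that rationalizes $s'$ is equivalent to $u$. Hence $s'$ yields unique subset predictions, which proves (ii).
\end{proof}

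\subsection{Section~\ref{s:nonsmooth} Proofs}

Write $|\cdot|$ for Lebesgue measure. We need three standard facts about finite convex functions $F,G$ on a Euclidean space \citep[see][Chapter 2]{figalli}.
\begin{enumerate}[(a)]
\item The vectors that are subgradients of $F$ at more than one point form a null set.
\item The map $E\mapsto|\partial F(E)|$ is a locally finite Borel measure, the Monge--Amp\`ere measure of $F$.
\item Every Borel set $E$ has $|\partial(F+G)(E)|\ge|\partial F(E)|$.
\end{enumerate}
For smooth functions, (c) follows from $\det(D^2F+D^2G)\ge\det D^2F$. The general case follows by mollification, since Monge--Amp\`ere measures are weakly continuous under locally uniform convergence.

\begin{proof}[Proof of Lemma~\ref{l:ma}]
Subdifferentials are locally bounded and have closed graphs. So the set where $\partial G$ is not a singleton is $F_\sigma$, as is the set where the two difference sets share a nonzero vector. Hence $T$ is Borel. It is the countable union of the Borel sets
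\[
T_{g,\alpha,\beta}=\{u\in T:[\alpha,\beta]\subseteq g\cdot\partial G(u)\},
\]
where $g$ ranges over a basis and $\alpha<\beta$ are rational. By (b) and inner regularity, it suffices to show $|\partial F(E)|=0$ for every nonempty compact $E\subseteq T_{g,\alpha,\beta}$.

Let $G^*$ be the conjugate of $G$. For $r\in[\alpha,\beta]$, define
\[
G_r(u)=\sup\{u\cdot y-G^*(y):g\cdot y=r\}.
\]
Then $G_r\le G$. Each $u\in E$ has some $y\in\partial G(u)$ with $g\cdot y=r$, so $G_r=G$ on $E$. It follows that $G_r$ is finite and convex, and that $\partial G_r(u)\subseteq\partial G(u)$ for $u\in E$. Moreover, $G_r(u+\tau g)=G_r(u)+\tau r$, so every subgradient $y$ of $G_r$ has $g\cdot y=r$.

Let $Q_r=\partial(F+G_r)(E)$. By the sum rule for subdifferentials, these compact sets all lie in the compact set $\partial(F+G)(E)$. By (c), $|Q_r|\ge|\partial F(E)|$.

Now let $r\ne r'$, and suppose $x\in Q_r\cap Q_{r'}$ is a subgradient of $F+G$ at only one point $u$. Then $u\in E$ and $x=f+y=f'+y'$, where $f,f'\in\partial F(u)$, $y,y'\in\partial G(u)$, $g\cdot y=r$, and $g\cdot y'=r'$. So $f-f'=y'-y\ne0$, contradicting $u\in T$. By (a), $Q_r\cap Q_{r'}$ is therefore null.

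Thus a set of finite measure contains infinitely many essentially disjoint sets, each of measure at least $|\partial F(E)|$. Hence $|\partial F(E)|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
The space $H$ of Lemma~\ref{l:dim} is Euclidean under $\ip\cdot\cdot$. Each utility agrees, as a functional on $H$, with exactly one element of $H$. The two have the same optimal SCRs in every menu, because their objectives differ by a constant on $\bar s+H$. So we may restrict attention to utilities in $H$. The restriction of $V_B$ to $H$ has subdifferential $\Opt_B(u)-\bar s$ at $u$.

Almost every $s\in S^\kappa$ lies in the relative interior of $S^\kappa$ and is a point of differentiability of $\kappa$ on $\bar s+H$. Such an $s$ is rationalized by exactly one $u^s\in H$. It pins down $B$ if and only if $\Opt_B(u^s)$ is a singleton.

Apply Lemma~\ref{l:ma} to the restrictions of $V$ and $V_B$ to $H$, for each $B$. It follows that almost every $s$ has the following property. If $s$ does not pin down $B$, there is a vector
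\begin{equation}\label{e:w}
0\neq w\in\big(\Opt_A(u^s)-\Opt_A(u^s)\big)\cap\big(\Opt_B(u^s)-\Opt_B(u^s)\big).
\end{equation}
If $s$ is uniquely rationalizable, then $\Opt_A(u^s)=\{s\}$ and no such $w$ exists. The converse implication always holds, so (i) follows.

For (ii), let $|B|\le d$. By Lemma~\ref{l:dim}, $\Gamma_B$ is a nonzero polynomial on $\bar s+H$. So $(s_a)_{a\in B}$ is linearly independent for almost every $s$. Suppose \eqref{e:w} holds at such an $s$. By Lemma~\ref{l:lr}(ii), $w_a=\beta_as_a$ for $a\in B$ and some scalars $\beta_a$. Also $w_a=0$ for $a\notin B$, and $\sum_aw_a=0$. Hence every $\beta_a$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
The relative interior of $S^\kappa$ is nonempty, convex, and invariant under permutations of actions, so it contains $\bar s$. Since $|B|>d$, we can choose $f\in H$ that vanishes outside $B$ and whose components span $\LL$. For small $\tau>0$, the SCR $s^0=\bar s+\tau f$ lies in the relative interior. The functions $(s^0_a)_{a\in B}$ sum to a positive constant and span $\LL$. Consequently, every $s\in S^\kappa$ near $s^0$ is rationalizable, uses all actions, and satisfies $\sum_{a\in B}\beta_as_a=\one$ for some strictly positive weights $\beta$.

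Let $u$ rationalize such an $s$, and let $P=\{\alpha\in\mathbb R^A_+:\sum_a\alpha_as_a=\one\}$. By posterior separability, the agent's payoff from the SCR $(\alpha_as_a)_{a\in A}$ is affine in $\alpha\in P$. It is maximized at $(1,\dots,1)$, which lies in the relative interior of $P$, so it is constant on $P$. The functions $(s_a)_{a\in B}$ are linearly dependent, so perturbing $\beta$ gives two points of $P$ supported on $B$. These yield distinct elements of $\Opt_B(u)$.
\end{proof}

A closed, bounded, convex subset $K$ of a Banach space has the \emph{Radon--Nikod\'ym property} (RNP) if and only if every $K$-valued martingale converges almost surely in norm. The RNP therefore passes to finite products and to closed convex subsets. Weakly compact convex sets have it, and so do closed balls of $\ell^1$ \citep[see][]{bourgin}.

The principle of \citet{stegall} is as follows \citep[see also][Chapter 5]{phelps}. Let $K$ be nonempty with the RNP, and let $\Psi$ be continuous and bounded below on $K$. Then there are continuous linear functionals $z$ of arbitrarily small norm such that $\Psi-z$ has a \emph{strong minimizer} on $K$, meaning a minimizer to which every minimizing sequence converges.

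\begin{proof}[Proof of Theorem~\ref{t:generic}]
Let $R(t)$ be the set of normalized utilities that rationalize $t$. Balls are taken in the affine space $\{s:\sum_as_a=\one\}$. Being convex and lower semicontinuous, $\kappa$ is locally Lipschitz on $S^\circ$.

For density, Lemma~\ref{l:dim} lets us fix a linearly independent $s\in S^\circ$. Choose $r>0$ so that the closed ball of radius $2r$ around $s$ lies in $S^\circ$ and in the neighborhood given by B2, consists of linearly independent SCRs, and has $\kappa$ Lipschitz on it. Let $K$ be the closed convex hull of the union of the sets $R(t)$ with $\|t-s\|_\infty\le r$. It is nonempty by Lemma~\ref{l:lr}(iii).

\medskip\noindent\emph{Step 1: $K$ has the RNP.}
Take $u\in R(t)$ with $\|t-s\|_\infty\le r$, an event $E$, and actions $a\ne b$. With $v=r\one_E\operatorname{sgn}(u_a-u_b)(e_a-e_b)$, optimality of $t$ gives
\[
r\,\E\big[\one_E|u_a-u_b|\big]=\ip uv\le\kappa(t+v)-\kappa(t).
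\]
The right side is uniformly bounded. By B2, it is uniformly small when $E\subseteq D$ has small probability. These bounds on the left side pass to all $u\in K$. Since $u_a=|A|^{-1}\sum_b(u_a-u_b)$, the set $K$ is bounded, and its restriction to $D$ is uniformly integrable.

By the Dunford--Pettis theorem, the restriction to $D$ lies in a weakly compact convex set. The restriction to the atoms lies in a ball of a space isometric to $\ell^1$, or of a finite-dimensional space. So $K$ is a closed convex subset of a product of two sets with the RNP.

\medskip\noindent\emph{Step 2: a global minimizer.}
Let $0<\epsilon<\min\{1,r/2\}$. Stegall's principle gives $z$ with $\|z\|_\infty\le\epsilon/2$ such that
\[
\Psi(u)=V(u)-\epsilon W(u)-\ip ux,\qquad x=(1-\epsilon)s+z,
\]
has a strong minimizer $u^*$ on $K$. Subtracting from $z$ its average over actions does not change $\Psi$ on normalized utilities. So we may assume instead that $\sum_az_a=0$ and $\|z\|_\infty\le\epsilon$.

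Take any $v\in\U$ and $y\in Y(v)$, and put $\sigma=x+\epsilon y$. Then $\sum_a\sigma_a=\one$ and $\|\sigma-s\|_\infty\le2\epsilon<r$. Let $s^n\to\sigma$ uniformly and $u^n\in R(s^n)$; such sequences exist by Lemma~\ref{l:lr}(iii). Eventually $u^n\in K$. Since $y\in\partial W(v)$ and $V(u^n)=\ip{u^n}{s^n}-\kappa(s^n)$,
\[
\Psi(u^n)\le\ip{u^n}{s^n-\sigma}-\kappa(s^n)-\epsilon\big[W(v)-\ip vy\big].
\]
The first term tends to zero because $K$ is bounded. Also $\kappa(s^n)\to\kappa(\sigma)$, and $-\kappa(\sigma)\le V(v)-\ip v\sigma$. Therefore
\begin{equation}\label{e:limsup}
\limsup_n\Psi(u^n)\le\Psi(v).
\end{equation}
In particular $\Psi(u^*)\le\Psi(v)$, so $u^*$ minimizes $\Psi$ over all of $\U$.

\medskip\noindent\emph{Step 3: a stable SCR near $s$.}
Take $y^*\in Y(u^*)$ and $s^*=x+\epsilon y^*$. This point is within $2\epsilon$ of $s$, so it is a linearly independent SCR. By Lemma~\ref{l:touch} with $\theta=0$, the utility $u^*$ rationalizes $s^*$ and is decisive. If $s^n\to s^*$ and $u^n\in R(s^n)$, then \eqref{e:limsup} with $v=u^*$ shows that $(u^n)$ is eventually a minimizing sequence in $K$. Hence $u^n\to u^*$, and $s^*$ is stable. As $\epsilon$ is arbitrarily small, stable SCRs are dense.

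\medskip\noindent\emph{Step 4: the stable SCRs form a $G_\delta$ set.}
Let $G$ be the set of $t\in S^\circ$ that have, for every $k$, an open neighborhood $N$ with $\operatorname{diam}R(N)<1/k$. This is a $G_\delta$ set. Each $R(N)$ is nonempty, so for $t\in G$ the closures of these sets shrink to a single normalized utility $u^t$. Continuity of $V$ and $\kappa$ implies that $u^t$ rationalizes $t$. The map $t\mapsto u^t$ is continuous on $G$, and $t$ is stable if and only if $t\in G$ and $u^t$ is decisive.

The decisive utilities are the points at which every $V_B$ is G\^ateaux differentiable. By Mazur's theorem, a continuous convex function on a separable Banach space is G\^ateaux differentiable exactly on a dense $G_\delta$ set \citep[Theorem 1.20]{phelps}. So the decisive utilities form a $G_\delta$ set, and so does their preimage in $G$.
\end{proof}

\subsection{Section~\ref{s:counter} Proofs}

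We begin with an observation. If $g_1,\dots,g_k$ are bounded Borel functions and $\varphi$ is Lipschitz, then
\begin{equation}\label{e:cont}
p\mapsto\int\varphi\Big(\int g_1\,\dd\mu,\dots,\int g_k\,\dd\mu\Big)\,p(\dd\mu)\quad\text{is continuous on }\PP.
\end{equation}
This is clear when the $g_i$ are continuous. In general, approximate each $g_i$ in $L^1(\mu_0)$ by a continuous $g_i'$. The approximation is uniform in $p$, because $\iint|g_i-g_i'|\,\dd\mu\,p(\dd\mu)=\E|g_i-g_i'|$.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $I(p)=\int\mathrm{KL}(\mu\,\|\,\mu_0)\,p(\dd\mu)$ be mutual information. It is a strictly monotone cost, because the Kullback--Leibler divergence is lower semicontinuous and is strictly convex where finite. With $\phi(x)=x\log x$,
\begin{equation}\label{e:mi}
I(s):=I(p^s)=\sum_a\big(\E[\phi(s_a)]-\phi(\E s_a)\big).
\end{equation}
Define
\[
J(p)=\sup\int\max_{i\le k}\frac{\mu(E_i)}{\mu_0(E_i)}\,p(\dd\mu),
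\]
where the supremum is over finite families of non-null events $E_i\subseteq D$. Each integral is affine in $p$, is monotone by Jensen's inequality, and is continuous by \eqref{e:cont}. So $J$ is convex, monotone, and lower semicontinuous, and $C=I+(J-2)^+$ is a strictly monotone cost.

A policy with $k$ posteriors has $I\le\log k$ and $J\le k$. So $C$ is finite on simple policies, and $S^\kappa=S$. As $\Omega$ is infinite, A1 holds. Finally, $J(p^s)=\sum_am_a(s)$, so $\kappa$ is given by \eqref{e:counter}.

Let $O=\{s\in S:m_a(s)>2/3\text{ for all }a\}$. Each $m_a$ is a supremum of weak*-continuous functions, so $O$ is weak* open. It is also weak* dense: given any SCR, choose disjoint events in $D$ of tiny positive probability, one for each action $a$, and set $s_a=1$ on the event for $a$. Since $|A|\ge3$, every $s\in O$ has $\sum_am_a(s)>2$.

\medskip\noindent\emph{Step 1: if $t\in\Opt_B(u)$ and $a\in\supp t$, then $\log t_a$ is integrable.}
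Let $k=|\supp t|$, let $\bar t$ be the uniform SCR on $\supp t$, and let $t^\tau=(1-\tau)t+\tau\bar t\in S_B$. The second term of \eqref{e:counter} is convex, nonnegative, and zero at $\bar t$, so it is no larger at $t^\tau$ than at $t$. The expected utility and the terms $\phi(\E t^\tau_a)$ are differentiable in $\tau$ at zero. Optimality thus requires $\tau^{-1}\sum_a\E[\phi(t^\tau_a)-\phi(t_a)]$ to stay bounded below as $\tau\downarrow0$.

For $a\in\supp t$, the difference quotients of $\phi$ are bounded above and decrease to $(1/k-t_a)(1+\log t_a)$. Monotone convergence now gives $\E\log t_a>-\infty$.

\medskip\noindent\emph{Step 2: if $s\in O$ is rationalizable, each $D_a=\{\omega\in D:s_a(\omega)=m_a(s)\}$ is non-null.}
Let $u$ rationalize $s$, suppose $D_a$ is null, and take $b\ne a$. For small $\delta>0$, let $h=(s_a-m_a(s)+\delta)^+\one_D$ and $t=s+h(e_b-e_a)$. Then $0\le h\le\delta$, and $\mu_0(h>0)\to0$ as $\delta\to0$.

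On $\{h>0\}$ we have $t_a=m_a(s)-\delta$ and $t_b<1/3+\delta<m_b(s)$. So passing from $s$ to $t$ lowers the second term of \eqref{e:counter} by $\delta$. Expected utility falls by at most $\delta\,\E[\one_{h>0}|u_a-u_b|]=o(\delta)$.

Mutual information rises by at most a constant times $\E h=o(\delta)$, for three reasons. First, $\phi(t_b)-\phi(s_b)\le h$, since $\phi'\le1$. Second, $\phi(t_a)\le\phi(s_a)$, since $\phi$ is increasing on $[1/e,1]$. Third, $\phi$ is Lipschitz near $\E s_a>0$ and $\E s_b>0$. Hence $t$ is strictly better than $s$ for small $\delta$, a contradiction.

\medskip\noindent\emph{Step 3: a family of rationalizing utilities.}
Let $s\in O$ be rationalizable. By Step 1, $\ell_a=\log(s_a/\E s_a)$ is integrable for each $a$. For any non-null events $E_a\subseteq D_a$, put
\[
v_a=\ell_a+g_a,\qquad g_a=\one_{E_a}/\mu_0(E_a).
\]
Nonnegativity of the Kullback--Leibler divergence gives $I(t)\ge\ip\ell t$ for every SCR $t$. Also, $(\sum_am_a(t)-2)^+\ge\ip gt-2$. Both hold with equality at $t=s$. So $v$ rationalizes $s$.

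\medskip\noindent\emph{Step 4: no $s\in O$ pins down $B=\{a,b\}$.}
Suppose $s$ does, with prediction $t$. Then $s$ is rationalizable, and $t\in\Opt_B(v)$ for every $v$ from Step 3. On $S_B$ we have $\kappa=I$. Moreover, $D_a\cap D_b$ is null, because $m_a(s)+m_b(s)>1$.

We claim $t_b=0$ almost surely on $D_a$. Otherwise $D_a\cap\{t_b\ge c\}$ is non-null for some $c>0$. This event is atomless, so we can choose $E_a$ inside it with arbitrarily small probability. Modify $t$ so that it takes $a$ for sure on $E_a$. Expected utility under $v$ rises by at least $c-\E[\one_{E_a}|\ell_a-\ell_b|]$, which tends to $c$ as $\mu_0(E_a)\to0$. By \eqref{e:mi}, the change in $I$ tends to zero. This contradicts the optimality of $t$ and proves the claim.

By symmetry, $t_a=0$ almost surely on $D_b$. Thus $t_a$ equals one on $D_a$ and zero on $D_b$, and both events are non-null. This contradicts Step 1.
\end{proof}

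\begin{proof}[Proof of Proposition~\ref{p:interior}]
By Theorem~\ref{t:counter}, we may assume the prior is purely atomic. It has infinitely many atoms $\omega_1,\omega_2,\dots$, since it has full support. Let $(f_n)$ be a sequence of probability densities on $[0,1]$ that is $L^1$-dense among all such densities. Given $\omega_n$, draw an auxiliary state $\xi$ with density $f_n$. The marginal law $\nu$ of $\xi$ has density $f=\sum_n\mu_0(\{\omega_n\})f_n$, which is positive almost everywhere. Let $\tilde C$ be the cost of Theorem~\ref{t:counter} for the state $\xi$ and prior $\nu$, and mark the objects of that model with tildes. We will let the agent learn about $\omega$ only by learning about $\xi$.

Define $Q:L^1(\mu_0)\to L^1(\nu)$ by
\[
Qg=\E[g(\omega)\mid\xi]=\sum_n\mu_0(\{\omega_n\})\,g(\omega_n)f_n/f.
\]
By successive approximation, every Lebesgue-integrable function equals $\sum_n\alpha_nf_n$ for some absolutely summable $(\alpha_n)$. So $Q$ is onto. Its adjoint $Q^*\sigma=\E[\sigma(\xi)\mid\omega]$ is therefore injective, and it is weak* continuous. We apply both maps action by action.

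A belief $\tilde\mu$ about $\xi$ induces a belief $\pi(\tilde\mu)$ about $\omega$, through the conditional law of $\omega$ given $\xi$. Let $\Phi\tilde p$ be the image of a policy $\tilde p$ under $\pi$. The map $\Phi$ is affine. It is continuous by \eqref{e:cont} and the Stone--Weierstrass theorem. Since the set of policies is compact,
\[
C(p)=\min\{\tilde C(\tilde p):\Phi\tilde p=p\},\qquad\min\varnothing=\infty,
\]
is well defined, convex, lower semicontinuous, and finite at $\delta_{\mu_0}$.

To see that $C$ is strictly monotone, let $p\succeq q$ with $p\ne q$ and $C(p)<\infty$. Let $\tilde p$ attain $C(p)$. Draw $\tilde\mu\sim\tilde p$, so that $\mu=\pi(\tilde\mu)\sim p$. Conditional on $\mu$, draw $\mu'$ so that $\mu'\sim q$ and $\E[\mu\mid\mu']=\mu'$. The law $\tilde q$ of $\E[\tilde\mu\mid\mu']$ satisfies $\tilde p\succeq\tilde q$ and $\Phi\tilde q=q$. In particular, $\tilde q\ne\tilde p$. Hence $C(q)\le\tilde C(\tilde q)<\tilde C(\tilde p)=C(p)$.

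For $\sigma\in\tilde S$, the map $\Phi$ sends the policy revealed by $\sigma$ to the policy revealed by $Q^*\sigma$. So $\kappa(Q^*\sigma)\le\tilde\kappa(\sigma)$. Conversely, if $\Phi\tilde p=p^s$, an agent who holds $\tilde p$ can generate $s$ by acting on her belief about $\omega$. In doing so she generates some $\sigma\in\tilde S$ with $Q^*\sigma=s$ and $\tilde\kappa(\sigma)\le\tilde C(\tilde p)$. As $Q^*$ is injective, it follows that $S^\kappa=Q^*\tilde S$, that $\kappa(Q^*\sigma)=\tilde\kappa(\sigma)$, and that $d=\infty$.

Finally, $\ip u{Q^*\sigma}=\ip{Qu}\sigma$, so $\Opt_B(u)=Q^*\,\widetilde\Opt_B(Qu)$ for every $B$. Since $Q$ is onto, $Q^*\sigma$ pins down $B$ if and only if $\sigma$ does. The map $Q^*$ is a weak* homeomorphism from the compact set $\tilde S$ onto $S^\kappa$, so Theorem~\ref{t:counter} completes the proof.
\end{proof}

\end{document}
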